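\documentclass[10pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\hq}{\tfrac{iQ}{2}}
\renewcommand{\arraystretch}{1.35}

\title{The non-polynomial $q$-Askey scheme from one Barnes integral: confluent limits, difference equations, and polynomial limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

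\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lenells and Roussillon that Ruijsenaars' hypergeometric function heads a non-polynomial version of the $q$-Askey scheme. When the hyperbolic gamma function is normalized to tend to $1$ at $-\infty$, all elements of the scheme are Barnes integrals of the same shape, and a confluent limit deletes factors from the integrand. One domination argument then gives the seven confluent limits, one partial fraction expansion gives the difference equations, and one residue computation gives the polynomial limits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
The $q$-Askey scheme arranges the basic hypergeometric orthogonal polynomials according to the limits that lead from one family to another \cite{KLS}. Its top element, the Askey--Wilson family, is a terminating ${}_4\phi_3$ series, and many of its arrows consist of sending parameters of this series to zero, see for instance \cite{K,KM}.

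Ruijsenaars \cite{R99} constructed a meromorphic function $\cR$ of two variables which satisfies four difference equations and specializes to the Askey--Wilson polynomials. Lenells and Roussillon conjectured in \cite{LR0} that a whole scheme lies below it, and they proved this in \cite{LR}. Their scheme is shown in Figure \ref{fig}. Their result has three parts:
\begin{enumerate}
\item each of the seven arrows is a locally uniform limit, and the limit is an explicit contour integral;
\item each element is meromorphic on $\mathbb C^2$ and is a joint eigenfunction of four difference operators;
\item each element specializes to one or two families at the same level of the $q$-Askey scheme.
\end{enumerate}
The scheme has since been related to the Painlev\'e equations \cite{LR2}. We know of no proof of (1)--(3) other than the original one.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{0.8}
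\begin{array}{ccccccccc}
&&&&\cS&\longrightarrow&\cX&\longrightarrow&\cQ\\
&&&\nearrow&&&&&\\
\cR&\longrightarrow&\cH&&&&&&\\
&&&\searrow&&&&&\\
&&&&\cL&\longrightarrow&\cW&\longrightarrow&\cM
\end{array}
\]
\caption{The non-polynomial scheme, with its five levels running from left to right.}\label{fig}
\end{figure}

In \cite{LR} the elements are studied one at a time. The limits leading to $\cH$ and $\cS$ each receive their own estimates, and the proofs of the other five limits are omitted. The polynomial limits are obtained by three different methods: a recurrence for $\cH$, a rearranged sum of residues for $\cM$, and an analysis of a diverging tail for $\cQ$.

The purpose of this paper is to prove (1)--(3) for all elements at once. We replace the hyperbolic gamma function by a multiple $E$ which tends to $1$ at $-\infty$. This removes the Gaussian factors from the integrands, and it has three consequences.
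\begin{itemize}
\item Along every arrow, the two integrands differ by one fixed function which is translated to infinity. The upper integrand decays at the rate of the lower one until it reaches the escaping poles, and at its own rate afterwards. So convergence of the two integrals on a common contour already provides the dominating function (Lemma \ref{conf}).
\item The coefficients of the difference equations are rational functions of exponentiated parameters, and their limits can be read off.
\item The residues at $x=0,ib,\dots,inb$ are exactly the terms of the series defining the polynomials (Lemma \ref{poly}). The polynomial limit of $\cQ$ then follows from that of $\cX$ by the maximum principle.
\end{itemize}
The only input is a list of standard properties of the hyperbolic gamma function. In particular, we prove the difference equations for $\cR$, which \cite{LR} quotes from \cite{R99}. One auxiliary assertion of \cite{LR}, about the limit $\cW\to\cM$ outside the domain where the integral for $\cM$ converges, is not recovered because it is false; see Appendix \ref{false}.

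Several ingredients come from earlier work. Up to conventions, $E$ is Faddeev's quantum dilogarithm \cite{F,FKV}. Barnes integrals for ${}_2\phi_1$ with $|q|=1$ were introduced by Nishizawa and Ueno \cite{NU}, and their contiguous relations were studied by Takeyama \cite{T}. Degenerations of hyperbolic integrals by dominated convergence appear in \cite{BRS,B}. The passage to polynomials through a pinched contour is due to Ruijsenaars \cite{R99}. From \cite{LR} we keep the ideas of letting the difference equations descend the scheme and of using them for continuation, as well as the proof of the half-step equation \eqref{half}. What we add is the common normal form, the single limit lemma, and the treatment of the polynomial limit of $\cQ$.

\subsection{Organization of the paper}
The function $E$ is defined in Section \ref{Esec}. Section \ref{Phisec} contains the two general lemmas on Barnes integrals. Section \ref{schemesec} applies them to the scheme: parts (1), (2), and (3) are Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3}. Section \ref{persp} comments on the scope of the method. The appendix translates our formulas into those of \cite{LR}.

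\subsection{Standing assumption}
As in \cite{LR}, we take $b>0$ and $\theta_0,\theta_t,\theta_1,\theta_\infty,\theta_*,\theta\in\mathbb R$. We write
\[
Q=b+b^{-1},\qquad q=e^{2i\pi b^2}=e^{2i\pi bQ},\qquad \Sigma=\{imb+ilb^{-1}: m,l\in\mathbb Z_{\ge0}\},
\]
as well as $t_+=\max(t,0)$ and $(A;q)_m=\prod_{l=0}^{m-1}(1-Aq^l)$.

\section{The function $E(x)$}\label{Esec}
Ruijsenaars' hyperbolic gamma function is given for $|\im x|<Q/2$ by
\[
s_b(x)=\exp\bigg[i\int_0^\infty\frac{dy}{y}\Big(\frac{\sin 2xy}{2\sinh(by)\sinh(y/b)}-\frac xy\Big)\bigg].
\]
We use the following facts from \cite{R97} and \cite[Appendix A]{R99}. The function $s_b=s_{1/b}$ is meromorphic, with zero set $\hq+\Sigma$ and pole set $-\hq-\Sigma$. The pole at $-\hq$ is simple with residue $\frac{i}{2\pi}$. We have $s_b(x)s_b(-x)=1$ and $s_b(x+\frac{ib}2)=2\cosh(\pi bx)s_b(x-\frac{ib}2)$. Finally, for some $\delta>0$,
\[
s_b(x)=e^{\frac{i\pi}2x^2+\frac{i\pi}{24}(Q^2-2)}\big(1+O(e^{\delta\re x})\big),\qquad \re x\to-\infty,
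\]
uniformly in horizontal strips.

Define $E$ and a constant $N$ by
\begin{equation}\label{defE}
E(x+\hq)=e^{-\frac{i\pi}2x^2-\frac{i\pi}{24}(Q^2-2)}s_b(x),\qquad N=e^{\frac{i\pi}{12}(Q^2+1)}.
\end{equation}
Then $E$ is invariant under $b\to b^{-1}$, its pole set is $-\Sigma$, its zero set is $iQ+\Sigma$, and
\begin{align}
E(x+ib)&=(1-e^{2\pi bx})E(x),\label{shift}\\
E(x)E(iQ-x)&=e^{-i\pi(x-\frac{iQ}2)^2-\frac{i\pi}{12}(Q^2-2)},\label{refl}\\
E(x)&=1+O(e^{\delta\re x}),\qquad \re x\to-\infty.\label{one}
\end{align}
By \eqref{refl} and \eqref{one}, in any horizontal strip and at a fixed positive distance from the poles of $E^{\pm1}$,
\begin{equation}\label{size}
E(x)^{\pm1}=O\big(e^{\pm2\pi(\im x-\frac Q2)(\re x)_+}\big).
\end{equation}
The function $N/E(x+iQ)=e^{\frac{i\pi}2x(x+iQ)}s_b(-x-\hq)$ has a simple pole at $0$ with residue $\frac1{2\pi i}$. If $b^2$ is irrational, \eqref{shift} therefore shows that its poles at $imb$, $m\ge0$, are simple and that
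\begin{equation}\label{res}
2\pi i\Res_{x=imb}\frac{N}{E(x+iQ)}=\frac1{(q;q)_m}.
\end{equation}

\section{The function $\Phi$}\label{Phisec}

\subsection{Definition and integral representation}\label{barnes}
A \emph{Barnes integrand} is a function
\[
f(x)=P\,e^{-2\pi ixz}\,\frac{\prod_jE(x+a_j)}{\prod_kE(x+iQ+v_k)},\qquad P,z,a_j\in\mathbb C,\quad v_k\in\mathbb R,
\]
with finitely many factors. Its poles lie in the downward sequences $-a_j-\Sigma$ and the upward sequences $-v_k+\Sigma$. By \eqref{size}, we have $f(t+ih)=O(e^{2\pi t\im z})$ as $t\to-\infty$ and $f(t+ih)=O(e^{2\pi t\chi(h)})$ as $t\to+\infty$, where
\begin{equation}\label{chi}
\chi(h)=\im z+\sum_j\big(h+\im a_j-\tfrac Q2\big)-\sum_k\big(h+\tfrac Q2\big).
\end{equation}
These bounds are locally uniform in $h$ and the parameters. We call $\chi$ the \emph{rate} of $f$, and we call $f$ \emph{convergent} if $\im z>0$ and $\chi$ takes a negative value.

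A \emph{contour} is a simple curve from $-\infty$ to $+\infty$ whose left and right tails are horizontal, at heights $h_-$ and $h_+$. It is \emph{admissible} for a convergent $f$ if $\chi(h_+)<0$, the upward sequences lie on its upper side, and the downward sequences lie on its lower side. If no upward sequence meets a downward one, there are admissible contours with any $h_-$ and any $h_+$ such that $\chi(h_+)<0$. Since $\chi$ is affine, Cauchy's theorem shows that they all give the same integral, which we denote by $\int f$. The value is also unchanged if the tails wander in a strip, as long as $\chi(\im x)$ stays below a negative constant on the right tail. Admissibility is stable under small changes of $(a_j,z)$, so $\int f$ is holomorphic in these parameters.

Where sequences collide, $\int f$ is meromorphic. Indeed, at such a point fix a contour with $\chi(h_+)<0$ which avoids all sequences and passes below the upward ones. For generic nearby parameters, $\int f$ differs from the integral over this contour by residues at finitely many points $-a_j-\ell$ with $\ell\in\Sigma$. Each residue is a fixed linear combination of derivatives of $f(x)/E(x+a_j)$ at $x=-a_j-\ell$, and so is meromorphic in the parameters.

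\begin{definition}
For $a_1,\dots,a_r,z\in\mathbb C$ and $v_1,\dots,v_s\in\mathbb R$, put $c_k=iQ+v_k$ and
\begin{equation}\label{defPhi}
\Phi=\int f,\qquad f(x)=\frac{Ne^{-2\pi ixz}}{E(x+iQ)}\,\frac{(a_1)_x\cdots(a_r)_x}{(c_1)_x\cdots(c_s)_x},\qquad (a)_x=\frac{E(a+x)}{E(a)}.
\end{equation}
We write $A_j=e^{2\pi ba_j}$, $C_k=e^{2\pi bc_k}$, and $Z=e^{2\pi bz}$.
\end{definition}

This $f$ is a Barnes integrand, in which the factor $E(x+iQ)$ corresponds to $v_0=0$. Thus $\Phi$ is meromorphic in $(a_j,z)$ wherever $f$ is convergent. It is holomorphic if, in addition, no $a_j$ belongs to
\begin{equation}\label{Delta}
\Delta=(iQ+\Sigma)\cup\bigcup_{k=0}^s(v_k-\Sigma).
\end{equation}
The first set accounts for the poles of $1/E(a_j)$, and the others for the collisions.

\subsection{Confluent limit}
For $z\in\mathbb C$, let $B_z(y)=E(y)/E(y+iQ-z)$. Applying \eqref{refl} twice gives
\begin{equation}\label{flip}
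e^{2\pi Qy}\,\frac{E(y+z)}{E(y+iQ)}=e^{-i\pi z(2y+z-iQ)}B_z(-y).
\end{equation}

\begin{lemma}\label{conf}
Let $\mathsf C$ be an admissible contour for a convergent Barnes integrand $f$. For $\tau\le0$, define $f_\tau$ in one of the following two ways.
\begin{enumerate}
\item[(a)] $f_\tau(x)=f(x)B(\tau+x)$, where $B(y)=E(y+a)/E(y+iQ+v)$ with $v\in\mathbb R$ and $-\im a<h_+<0$. The numerator may be omitted together with the first inequality, or the denominator together with the second. We assume that the rate of $f_\tau$, which does not depend on $\tau$, is negative at $h_+$.
\item[(b)] $f_\tau(x)=f(x)B(\tau-x)$, where $B=B_z$ and $-\im z<h_-<0$.
\end{enumerate}
Then $f_\tau$ is a convergent Barnes integrand, and $\int f_\tau\to\int f$ as $\tau\to-\infty$, locally uniformly in the parameters.
\end{lemma}

\begin{proof}
In case (b), the identity \eqref{flip} with $y=x-\tau$ shows that $f_\tau$ is a Barnes integrand with the same rate as $f$ and with $iQ$ in place of $z$. So in both cases $f_\tau$ decays exponentially on both tails of $\mathsf C$.

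Put $t=\re x$ in case (a) and $t=-\re x$ in case (b). The new sequences of poles lie at $t=-\tau+O(1)$. For large $-\tau$, the contour is horizontal there, and it separates them by the assumed inequalities. Hence $\mathsf C$ is admissible for $f_\tau$.

On the tail where $t\to+\infty$, let $e^{-\gamma t}$ and $e^{-\gamma't}$ be the bounds of Section \ref{barnes} for $f$ and $f_\tau$. Both $\gamma$ and $\gamma'$ are positive and independent of $\tau$. By \eqref{size}, there is a constant $M$ such that, on $\mathsf C$ and for all large $-\tau$,
\[
|f_\tau(x)|\le M|f(x)|\,e^{(\gamma-\gamma')(t+\tau)_+}\le M|f(x)|\big(1+e^{(\gamma-\gamma')t_+}\big).
\]
The right-hand side is independent of $\tau$ and decays exponentially on both tails. By \eqref{one}, $f_\tau\to f$ uniformly on bounded parts of $\mathsf C$. Both statements hold locally uniformly in the parameters, and the lemma follows.
\end{proof}

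\subsection{Polynomial limit}

\begin{lemma}\label{poly}
Let $b^2$ be irrational and $v_1,\dots,v_s\ne0$. Consider a point $(a_j,z)$ at which the integrand in \eqref{defPhi} is convergent, one of the $a_j$ equals $-inb$ with $n\in\mathbb Z_{\ge0}$, and the others lie outside $\Delta$. Then $\Phi$ is holomorphic at this point, and its value is
\begin{equation}\label{sum}
\sum_{m=0}^n\frac{(A_1;q)_m\cdots(A_r;q)_m}{(q;q)_m(C_1;q)_m\cdots(C_s;q)_m}\,Z^m.
\end{equation}
\end{lemma}

\begin{proof}
Say $a_1=-inb$. The only sequences that collide are $inb-\Sigma$ and $\Sigma$. As $b^2$ is irrational, their common points are $0,ib,\dots,inb$. Let $\mathsf C'$ pass above these points and otherwise satisfy the conditions for admissibility. For generic nearby parameters,
\[
\Phi=2\pi i\sum_{m=0}^n\Res_{x=imb}f(x)+\int_{\mathsf C'}f(x)\,dx.
\]
By \eqref{shift}, $(a)_{imb}=(e^{2\pi ba};q)_m$. Together with \eqref{res}, this shows that the first term is \eqref{sum}, which is holomorphic in $(a_j,z)$. The second term is $1/E(a_1)$ times a holomorphic function, so it is holomorphic and vanishes at $a_1=-inb$.
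\end{proof}

\section{The functions $\cR,\cH,\cS,\cX,\cQ,\cL,\cW,\cM$}\label{schemesec}

\subsection{Definitions and integral representations}
In \cite{LR} the elements are defined as limits and then shown to be integrals. It is equivalent, and more convenient, to start from the integrals. Write $a_j=\hq+u_j$. The function $\cR(\sigma_s,\sigma_t)$ is $\Phi$ with $z=iQ$ and
\[
u_{1,2}=\theta_0+\theta_t\mp\sigma_s,\qquad u_{3,4}=\theta_1+\theta_t\mp\sigma_t,\qquad v_1=2\theta_t,\qquad v_{2,3}=\theta_0+\theta_1+\theta_t\mp\theta_\infty.
\]
Its rate is $\chi=-Q$, and its parameters are balanced:
\begin{equation}\label{bal}
C_1C_2C_3=qA_1A_2A_3A_4.
\end{equation}
Six further elements are the instances of $\Phi$ in Table \ref{tab1}. The last one is
\begin{equation}\label{defQ}
\cQ(\sigma_s,\eta)=\frac{N}{E(z)}\int e^{-i\pi z(2x+z)}E(x+\hq-\sigma_s)E(x+\hq+\sigma_s)\,dx,\qquad z=\hq-\eta,
\end{equation}
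whose rate is $2h+\frac Q2-\im\eta$. We write $f_F$ for the integrand of an element $F$, including the prefactor.

\begin{table}[ht]
\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|ccc|cc|c|l}
$F$&$u_1$&$u_2$&$u_3$&$v_1$&$v_2$&$z$&$\chi(h)$\\ \hline
$\cH(\sigma_s,\nu)$&$\theta_0+\theta_t-\sigma_s$&$\theta_0+\theta_t+\sigma_s$&$\frac{\theta_*}2+\theta_t-\nu$&$2\theta_t$&$\theta_0+\theta_*+\theta_t$&$iQ$&$-\frac Q2-\im\nu$\\
$\cS(\sigma_s,\rho)$&$\theta_0+\theta_t-\sigma_s$&$\theta_0+\theta_t+\sigma_s$&$\theta_t-\rho$&$2\theta_t$&--&$iQ$&$h-\im\rho$\\
$\cX(\sigma_s,\omega)$&$\theta-\sigma_s$&$\theta+\sigma_s$&$\frac\theta2-\omega$&--&--&$iQ$&$2h+\frac Q2-\im\omega$\\
$\cL(\lambda,\mu)$&$\frac\theta2+\theta_t-\lambda$&--&$\frac\theta4+\theta_t-\mu$&$2\theta_t$&$\theta+\theta_t$&$iQ$&$-h-\frac Q2-\im(\lambda+\mu)$\\
$\cW(\kappa,\omega)$&$\theta_t-\kappa$&--&--&$2\theta_t$&--&$\hq-\omega$&$-h-\frac Q2-\im(\kappa+\omega)$\\
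$\cM(\zeta,\omega)$&$-\zeta$&--&--&--&--&$\hq-\omega$&$-\im(\zeta+\omega)$
\end{tabular}
\medskip
\caption{Parameters and rates. A dash means that the factor is absent from \eqref{defPhi}.}\label{tab1}
\end{table}

Let $\Omega_F\subset\mathbb C^2$ be the set where $f_F$ is convergent. It is all of $\mathbb C^2$ for $\cR,\cS,\cX,\cL$, while
\begin{gather*}
\Omega_\cH=\{\im\nu>-\tfrac Q2\},\qquad \Omega_\cQ=\{\im\eta<\tfrac Q2\},\qquad \Omega_\cW=\{\im\omega<\tfrac Q2\},\\
\Omega_\cM=\{\im\omega<\tfrac Q2,\ \im(\zeta+\omega)>0\}.
\end{gather*}
Let $D_F$ be the subset of $\Omega_F$ where no $a_j$ lies in $\Delta$; for $F=\cQ$, the condition is instead $z\notin iQ+\Sigma$. By Section \ref{barnes}, $F$ is meromorphic on $\Omega_F$ and holomorphic on $D_F$.

The arrows of the scheme are specified in Table \ref{tab2}. In the arrow $\cX\to\cQ$, the function $\cX$ is always understood to be multiplied by $K=e^{2i\pi(\eta-\frac{iQ}2)(\theta+\frac{iQ}2)}$.

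\begin{table}[ht]
\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|l|l|l|l}
Arrow&Substitution&Limit&Tends to $-\infty$&Tail\\ \hline
$\cR\to\cH$&$\theta_\infty=\frac{\Lambda-\theta_*}2$, $\theta_1=\frac{\Lambda+\theta_*}2$, $\sigma_t=\frac\Lambda2+\nu$&$\Lambda\to-\infty$&$u_4,\ v_3$&$-\frac Q2-\im\nu<h_+<0$\\
$\cH\to\cS$&$\nu=\frac{\theta_*}2+\rho$&$\theta_*\to-\infty$&$v_2$&$h_+\ll0$\\
$\cS\to\cX$&$\theta_0=\frac{\theta+\Lambda}2$, $\theta_t=\frac{\theta-\Lambda}2$, $\rho=\omega-\frac\Lambda2$&$\Lambda\to+\infty$&$v_1$&$h_+\ll0$\\
$\cH\to\cL$&$\theta_0=\frac{\theta+\Lambda}2$, $\theta_*=\frac{\theta-\Lambda}2$, $\sigma_s=\lambda+\frac\Lambda2$, $\nu=\mu-\frac\Lambda4$&$\Lambda\to-\infty$&$u_2$&$h_+\gg0$\\
$\cW\to\cM$&$\kappa=\theta_t+\zeta$&$\theta_t\to-\infty$&$v_1$&$h_+=-\frac Q2$\\ \hline
$\cL\to\cW$&$\lambda=\frac\theta2+\kappa$, $\mu=\omega-\frac{3\theta}4$&$\theta\to+\infty$&$-v_2$&$\im\omega-\frac Q2<h_-<0$\\
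$\cX\to\cQ$&$\omega=\frac\theta2+\eta$&$\theta\to-\infty$&$\theta$&$\im\eta-\frac Q2<h_-<0$
\end{tabular}
\medskip
\caption{The seven arrows. The last two columns are used in the proof of Theorem \ref{thm1}.}\label{tab2}
\end{table}

\begin{theorem}[Confluent limits]\label{thm1}
For every arrow $G\to F$, the function $G$ converges to $F$ locally uniformly on $D_F$. For $F=\cS$ we also require $\im\rho>-Q/2$, and for $F=\cL$ we also require $\im\mu>-Q/2$.
\end{theorem}

\begin{proof}
In the first five rows of Table \ref{tab2}, the parameters in the fourth column are translated by a common real number $\tau\to-\infty$, and the remaining parameters of $G$ are those of $F$. Hence
\[
f_G(x)=f_F(x)\,\frac{B(\tau+x)}{B(\tau)},
\]
with $B$ as in Lemma \ref{conf}(a). At the height $h_+$ in the last column, the inequalities of the lemma hold, and the rates of $F$ and $G$ are both negative. (The two extra requirements in the theorem say that the rate of $\cH$ is negative.) Since $B(\tau)\to1$, the lemma gives these five limits.

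For $\cL\to\cW$, put $z=\hq-\omega$. Then $a_3=v_2+z$ and $c_2=v_2+iQ$, and we use \eqref{flip} at $y=x+v_2$ and at $y=v_2$. For $\cX\to\cQ$, put $z=\hq-\eta$. Then $a_3=z$ and $K=e^{-i\pi z(2\theta+iQ)}$, and we use \eqref{flip} at $y=x-\theta$. The results are
\[
f_\cL(x)=f_\cW(x)\,\frac{B_z(-v_2-x)}{B_z(-v_2)},\qquad Kf_\cX(x-\theta)=f_\cQ(x)\,\frac{B_z(\theta-x)}{E(a_1)E(a_2)}.
\]
Both denominators tend to $1$ by \eqref{one}, so Lemma \ref{conf}(b) gives the last two limits.
\end{proof}

\subsection{Difference equations}
If $y$ is one of the two variables of $F$, let $\nabla^\pm F=F|_{y\to y\pm ib}-F$. All the equations have the form
\begin{equation}\label{eq}
U^+\nabla^+F+U^-\nabla^-F+U^0F=0.
\end{equation}
The coefficients are given in Table \ref{tab3}, where
\[
V(A,A')=\frac{(1-A')(A-C_1)(A-C_2)}{(A-A')(A-qA')},\qquad \xi=e^{2\pi b\sigma_s}.
\]
Any $A_j$ or $C_k$ which is absent from $F$ is set equal to $0$. The other variable of $F$ enters only through $U^0$, and there only through one term, which is the eigenvalue (see Appendix \ref{ops}).

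\begin{table}[ht]
\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|l|c|c|c}
$F$&Variable&$U^+$&$U^-$&$U^0$\\ \hline
$\cR$&first&$(1-C_3/A_1)V(A_1,A_2)$&$(1-C_3/A_2)V(A_2,A_1)$&$(1-A_3)(1-A_4)$\\
&second&$(1-C_3/A_3)V(A_3,A_4)$&$(1-C_3/A_4)V(A_4,A_3)$&$(1-A_1)(1-A_2)$\\ \hline
$\cH,\cS,\cX,\cL$&first&$V(A_1,A_2)$&$V(A_2,A_1)$&$1-A_3$\\
&second&$V(A_3,0)$&$(1-A_3)(C_1C_2-qA_1A_2A_3)/(qA_3^2)$&$(1-A_1)(1-A_2)$\\ \hline
$\cW,\cM$&first&$q(C_1-A_1)/A_1^2$&$C_1(1-A_1)/A_1^2$&$-Z$\\
&second&$1-q/Z$&$-C_1/Z$&$1-A_1$\\ \hline
$\cQ$&first&$(1-\xi^2)^{-1}(1-q\xi^2)^{-1}$&$(1-\xi^{-2})^{-1}(1-q\xi^{-2})^{-1}$&$1-Z$\\
&second&$1$&$1-Z^{-1}$&$2-Z^{-1}-\xi-\xi^{-1}$
\end{tabular}
\medskip
\caption{The coefficients in \eqref{eq}.}\label{tab3}
\end{table}

\begin{theorem}[Joint eigenfunctions]\label{thm2}
Every element of the scheme extends meromorphically to $\mathbb C^2$ and satisfies \eqref{eq} in each of its two variables. In addition,
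\begin{equation}\label{half}
\frac{\cQ(\sigma_s+\frac{ib}2,\eta)}{1-\xi^2}+\frac{\cQ(\sigma_s-\frac{ib}2,\eta)}{1-\xi^{-2}}=e^{\pi b(\frac{iQ}2-\eta)}\cQ(\sigma_s,\eta).
\end{equation}
All these equations also hold with $b$ replaced by $b^{-1}$ in the shifts and the coefficients.
\end{theorem}

\begin{proof}
The integrals are invariant under $b\to b^{-1}$, so the last assertion follows from the others.

\emph{Step 1: the top level.} By the symmetry $(a_1,a_2)\leftrightarrow(a_3,a_4)$, it suffices to treat the variable $\sigma_s$. Put $f=f_\cR$, $X=e^{2\pi bx}$, $Y=q/X$, and $p(A)=\prod_{k=1}^3(A-C_k)$. The shift $\sigma_s\to\sigma_s+ib$ sends $(a_1,a_2)$ to $(a_1-ib,a_2+ib)$. By \eqref{shift},
\[
\frac{\nabla^+f}{f}=\frac{(q-A_1)(1-A_2X)}{(q-A_1X)(1-A_2)}-1=\frac{(1-X^{-1})(A_1-qA_2)}{(Y-A_1)(1-A_2)},
\]
and therefore
\[
\frac{U^+\nabla^+f}{f}=(1-X^{-1})\,\frac{p(A_1)}{A_1(A_1-A_2)(Y-A_1)}.
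\]
Exchanging $A_1$ and $A_2$ gives $U^-\nabla^-f/f$. The two fractions are the partial fractions at $A_1$ and $A_2$ of
\[
R(Y)=\frac{p(Y)}{Y(Y-A_1)(Y-A_2)}.
\]
By \eqref{bal}, the rest of the partial fraction expansion of $R(Y)$ is $1-A_3A_4X$. Thus, with $g(X)=(1-A_3X)(1-A_4X)/X$,
\begin{align*}
\frac{U^+\nabla^+f+U^-\nabla^-f+U^0f}{f}&=(1-X^{-1})\big(R(Y)-1+A_3A_4X\big)+(1-A_3)(1-A_4)\\
&=(1-X^{-1})R(Y)+g(X).
\end{align*}
On the other hand, \eqref{shift} gives
\[
g(X/q)\frac{f(x-ib)}{f(x)}=g(1/Y)\,\frac{(1-X)\prod_{k=1}^3(1-C_k/Y)}{q\prod_{j=1}^4(1-A_j/Y)}=-(1-X^{-1})R(Y).
\]
So the operator in \eqref{eq} sends $f$ to $\psi(x)-\psi(x-ib)$, where $\psi=g(X)f=O(e^{-2\pi|\re x|/b})$.

For generic $(\sigma_s,\sigma_t)$, no vertical line contains both an upward and a downward sequence. We can then use a contour which is a graph over the real axis and clears the starting point of each sequence by a height greater than $b$. It is admissible for $\sigma_s$ and $\sigma_s\pm ib$, and its translate by $-ib$ is admissible for $\sigma_s$. Hence $\psi(x)-\psi(x-ib)$ integrates to zero, which proves \eqref{eq} for $\cR$.

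\emph{Step 2: descent.} Let $G\to F$ be an arrow, and suppose that $G$ is meromorphic on $\mathbb C^2$ and satisfies its two equations. The coefficients of these equations converge to those for $F$, as follows.
\begin{itemize}
\item For $\cR\to\cH$, we have $A_4,C_3\to0$, while $C_3/A_4=qA_1A_2A_3/(C_1C_2)$ by \eqref{bal}.
\item For $\cH\to\cS$, $\cS\to\cX$, $\cH\to\cL$, $\cW\to\cM$, we have $C_2\to0$, $C_1\to0$, $A_2\to0$, $C_1\to0$, respectively.
\item For $\cL\to\cW$, we have $A_3,C_2\to\infty$ with $A_3/C_2=Z/q$, where $Z$ is the parameter of $\cW$. The first equation is multiplied by $q/C_2$ before taking the limit.
\item For $\cX\to\cQ$, we have $A_{1,2}=\alpha\xi^{\mp1}$ with $\alpha=e^{2\pi b(\theta+iQ/2)}\to0$, and $A_3$ is the parameter $Z$ of $\cQ$. This settles the first equation. As $K(\eta\pm ib)=\alpha^{\mp1}K(\eta)$, the second equation for $G=K\cX$ reads
\[
G(\eta+ib)+(1-Z^{-1})G(\eta-ib)=(\xi+\xi^{-1}-\alpha Z^{-1})G(\eta).
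\]
\end{itemize}
By Theorem \ref{thm1}, $F$ satisfies \eqref{eq} on a nonempty open set. Since $\Omega_F$ is convex, the identity theorem gives \eqref{eq} wherever all its terms are defined.

\emph{Step 3: continuation.} For $F=\cH,\cW,\cQ$, the set $\Omega_F$ restricts the second variable to a half-plane. Solving the second equation for the outermost term continues $F$ meromorphically by a strip of width $b$, and we repeat this. For $F=\cM$, the first equation reads $\cM(\zeta+ib,\omega)=(1-A_1Z/q)\cM(\zeta,\omega)$ and continues $\cM$ to $\{\im\omega<Q/2\}$. The second equation then continues it to $\mathbb C^2$. In each case both equations persist by the identity theorem. Steps 2 and 3 can therefore be applied to all arrows in turn.

\emph{Step 4: the half-step equation.} By \eqref{shift},
\[
f_\cQ(x+\tfrac{ib}2;\sigma_s\pm\tfrac{ib}2)=e^{\pi bz}\big(1-e^{2\pi b(x+\frac{iQ}2)}\xi^{\pm1}\big)f_\cQ(x;\sigma_s).
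\]
Divide by $1-\xi^{\pm2}$ and add, using $\sum_\pm(1-\xi^{\pm2})^{-1}=1$ and $\sum_\pm\xi^{\pm1}(1-\xi^{\pm2})^{-1}=0$. Integration over a contour far above the poles, with $h_+\ll0$, gives \eqref{half} on $D_\cQ$ and hence on $\mathbb C^2$.
\end{proof}

The equations also enlarge the domains on which the limits hold.

\begin{proposition}\label{ext}
If $F\ne\cM$, then the conditions on the second variable in Theorem \ref{thm1} can be replaced by the condition that it avoids a certain closed discrete subset of $\mathbb C$.
\end{proposition}

\begin{proof}
For $F=\cX$ there is nothing to prove. Otherwise we have convergence in a half-plane minus a discrete set. The coefficients of the second equation for $F$ are entire, and by Step 2 they are locally uniform limits of those for $G$. The coefficient of the shift that leaves the half-plane is $U^-$ for $\cH,\cS,\cL$ and $U^+$ for $\cW,\cQ$. It depends only on the second variable and is not identically zero. Solving the equations for $G$ and $F$ for this term extends the convergence by a strip of width $b$, apart from a discrete set in that strip. Now repeat.
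\end{proof}

\subsection{Polynomial limits}
With the normalizations used in \cite{LR}, the polynomial families are by definition the sums \eqref{sum} with the data in Table \ref{tab4}; compare \cite[Chapter 14]{KLS} and \cite{KM}. The one exception is the family of continuous $q$-Hermite polynomials. It is defined in terms of the continuous big $q$-Hermite polynomials $X_n$ by
\begin{equation}\label{Qn}
Q_n(y;q)=\lim_{\alpha\to0}\alpha^{-n}X_n(y;\alpha,q).
\end{equation}

\begin{table}[ht]
\small
\begin{tabular}{l|l|l|l}
$F$&Specialization&Family&$(A_j\,;\,C_k\,;\,Z)$\\ \hline
$\cR$&$a_1=-inb$&Askey--Wilson&$(q^{-n},\alpha\beta\gamma\delta q^{n-1},\alpha/y,\alpha y\,;\,\alpha\gamma,\alpha\beta,\alpha\delta\,;\,q)$\\
$\cH$&$a_3=-inb$&continuous dual $q$-Hahn&$(\alpha/y,\alpha y,q^{-n}\,;\,\alpha\beta,\alpha\gamma\,;\,q)$\\
$\cH$&$a_1=-inb$&big $q$-Jacobi&$(q^{-n},\alpha\beta q^{n+1},y\,;\,\alpha q,\gamma q\,;\,q)$\\
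$\cS$&$a_3=-inb$&Al-Salam--Chihara&$(\alpha/y,\alpha y,q^{-n}\,;\,\alpha\beta\,;\,q)$\\
$\cS$&$a_1=-inb$&little $q$-Jacobi&$(q^{-n},\alpha\beta q^{n+1},y\,;\,\alpha q\,;\,q)$\\
$\cX$&$a_3=-inb$&continuous big $q$-Hermite&$(\alpha/y,\alpha y,q^{-n}\,;\,-\,;\,q)$\\
$\cL$&$a_1=-inb$&big $q$-Laguerre&$(q^{-n},y\,;\,\alpha q,\beta q\,;\,q)$\\
$\cW$&$a_1=-inb$&little $q$-Laguerre&$(q^{-n}\,;\,\alpha q\,;\,qy)$\\
$\cM$&$a_1=-inb$&little $q$-Laguerre, $\alpha=0$&$(q^{-n}\,;\,-\,;\,qy)$
\end{tabular}
\medskip
\caption{The polynomial families, in the variable $y$. The last column gives the parameter correspondence. Where $\alpha/y,\alpha y$ occur, $y=e^{2\pi b\sigma_t}$ for $\cR$ and $y=e^{2\pi b\sigma_s}$ otherwise.}\label{tab4}
\end{table}

\begin{theorem}[From the scheme to the polynomials]\label{thm3}
Let $b^2$ be irrational and $n\in\mathbb Z_{\ge0}$.
\begin{enumerate}
\item[(a)] Fix a row of Table \ref{tab4}, and suppose that $v_k\neq0$ for $k\ge1$. At every point of $\Omega_F$ where the specialization holds and the other $a_j$ lie outside $\Delta$, the function $F$ is holomorphic and equals the $n$th polynomial of the family.
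\item[(b)] For every $\sigma_s\in\mathbb C$, we have $\cQ(\sigma_s,\eta)\to Q_n(e^{2\pi b\sigma_s};q)$ as $\eta\to\eta_n=\hq+inb$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma \ref{poly}. For part (b), fix $\sigma_s$ and let $G_\theta(\eta)=K\cX(\sigma_s,\frac\theta2+\eta)$ with $\theta<-|\re\sigma_s|$. For $\cX$, the set $\Delta$ lies on the imaginary axis and does not depend on $\theta$. Thus $a_1,a_2\notin\Delta$, while $a_3=\hq-\eta$. By Section \ref{barnes} and part (a), all the $G_\theta$ are holomorphic in one disc around $\eta_n$, and
\[
G_\theta(\eta_n)=\alpha^{-n}X_n(\xi;\alpha,q),\qquad \alpha=e^{2\pi b(\theta+\frac{iQ}2)}.
\]
By Proposition \ref{ext}, $G_\theta\to\cQ$ locally uniformly in a punctured disc around $\eta_n$ as $\theta\to-\infty$. By the maximum principle, the convergence is uniform in a full neighborhood of $\eta_n$. So $\cQ$ has a removable singularity at $\eta_n$, and its value there is \eqref{Qn} with $y=\xi$.
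\end{proof}

\section{Perspectives}\label{persp}
Lemmas \ref{conf} and \ref{poly} allow any number of factors, so they apply equally to Barnes integrals outside Figure \ref{fig}. The balancing condition \eqref{bal} enters only through the rate of $\cR$ and the difference equations. The assumption $b>0$ makes the sequences of poles vertical and lets the tails be horizontal. We have not considered complex $b$.

\appendix

\section{Comparison with the original formulation}
Statement numbers refer to the arXiv version of \cite{LR}.

\subsection{Integrals}
By \eqref{defE}, the integrand in \eqref{defPhi} equals
\[
\frac{e^{\frac{i\pi}2(s+1-r)x^2+i\pi x\left((s+1)\frac{iQ}2+\sum v_k-\sum u_j-2z\right)}}{s_b(x+\hq)}\prod_{j=1}^r s_b(-u_j)s_b(x+u_j)\prod_{k=1}^s\frac{s_b(v_k+\hq)}{s_b(x+v_k+\hq)}.
\]
With the parameters of Section \ref{schemesec}, this is the product $P_FI_F$ of \cite{LR}. For example, for $\cH$ the exponent is $i\pi x(\frac{\theta_*}2-\theta_0+\nu-\hq)$. In the same way, \eqref{defQ} becomes
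\[
f_\cQ(x)=e^{i\pi(\frac16+\frac{7Q^2}{24}-\frac{\eta^2}2+i\eta Q-\sigma_s^2)}s_b(\eta)\,e^{-i\pi x^2+2i\pi x(\eta-\frac{iQ}2)}s_b(x+\sigma_s)s_b(x-\sigma_s)=P_\cQ I_\cQ.
\]
The conditions of \cite{LR} on the right tails are the inequalities $\chi<0$, and its excluded discrete sets are the sets $\{a_j\in\Delta\}$ and, for $\cQ$, $\{z\in iQ+\Sigma\}$. Hence Theorem \ref{thm1}, with the holomorphy on $D_F$ noted before it, gives Theorems 4.2, 5.2, \dots, 10.2 of \cite{LR} on the same domains. Proposition \ref{ext} gives the extended limits in its Propositions 4.5, 7.8, and 9.5.

\subsection{Difference operators}\label{ops}
Let $y'$ be the variable which is not shifted in \eqref{eq}. Put $\varepsilon=2\cosh(2\pi by')$ if $y'$ is $\sigma_s$ or $\sigma_t$, and $\varepsilon=e^{-2\pi by'}$ otherwise. In every row of Table \ref{tab3} we have $U^0=m_0-m_1\varepsilon$, where $m_0$, $m_1$, and $U^\pm$ do not depend on $y'$. So \eqref{eq} is the eigenvalue equation
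\[
m_1^{-1}(U^+\nabla^++U^-\nabla^-+m_0)F=\varepsilon F.
\]
These are the operators of \cite{LR}, as one sees by writing each binomial as a hyperbolic function, for instance $1-e^{2\pi b(w+iQ/2)}=2e^{\pi b(w+ib/2)}\cosh\pi b(w+\frac{ib}2)$. For the first equation of $\cH$, we get $m_1=e^{\pi b(iQ+\theta_*+2\theta_t)}$ and
\[
\frac{U^+}{m_1}=-2e^{-\pi b(\sigma_s+\frac{ib}2)}\,\frac{\cosh\pi b(\frac{ib}2+\theta_*+\sigma_s)\prod_\pm\cosh\pi b(\frac{ib}2+\theta_t\pm\theta_0+\sigma_s)}{\sinh(2\pi b\sigma_s)\sinh\pi b(2\sigma_s+ib)}.
\]
The comparison brings out two misprints in \cite{LR}. In the definition of $\tilde H^0_\cL$, the term $\tilde H^+_\cL(b,-\mu)$ should be $\tilde H^-_\cL(b,\mu)$. In Proposition 10.4, the second eigenvalue should be $e^{-2\pi b^{-1}\zeta}$.

\subsection{Assumptions in the polynomial limits}
For the elements below $\cR$, the hypotheses of \cite{LR} imply those of Theorem \ref{thm3}. The conditions which make all poles of the integrand simple are not needed. In the two $q$-Jacobi limits we have $a_2=2\theta_0+2\theta_t+iQ+inb$, so $a_2\notin\Delta$ means $\theta_0+\theta_t\ne0$. This is the hypothesis $\re\sigma_s\neq0$ of \cite{LR} at the limit point.

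\subsection{The limit from $\cW$ to $\cM$}\label{false}
Proposition 10.5 of \cite{LR} states that $\cM$ is meromorphic on $\mathbb C^2$ and satisfies its difference equations there. This is contained in Theorem \ref{thm2}. It also states that the limit $\cW\to\cM$ exists whenever $\zeta$ and $\omega$ each avoid a discrete set. That assertion is false, because the limit is infinite for every real $\zeta=-\omega$.

Indeed, in this case $a_1+z=iQ$, so \eqref{refl} and \eqref{one} show that $f_\cM(x)$ tends exponentially fast to a constant $\ell\neq0$ as $\re x\to+\infty$. The line $\im x=-Q/4$ is admissible for $f_\cW(x)=f_\cM(x)E(c_1)/E(x+c_1)$. By \eqref{one} and \eqref{size}, on this line $1/E(x+c_1)$ differs from the indicator function of $\{\re x+2\theta_t<0\}$ by a fixed integrable function of $\re x+2\theta_t$. Therefore $\cW=2\ell|\theta_t|+O(1)$ as $\theta_t\to-\infty$.

\end{document}
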